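# A sum-of-squares proof of unique continuation for the ray transform of tensor fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Krishnan and Sahoo proved that a compactly supported symmetric tensor distribution $f$ is potential if its Saint-Venant operator vanishes near a point and its normal operator $N_mf$ vanishes to infinite order at that point. We give a short, self-contained proof. It rests on the identity $c(-\Delta)^mN_m=N_0L$, where $L$ is an average of squares of Saint-Venant operators. Positivity of $L$ takes the place of an inversion formula.

## 1. The theorem and its background

Throughout, $n\ge2$, $m\ge 0$, $S$ is the unit sphere in $\mathbb R^n$, $D=-i\nabla$, and $\hat g(\zeta)=\langle g,e^{-ix\cdot\zeta}\rangle$. For $J=(j_1,\dots,j_m)\in\{1,\dots,n\}^m$ write $\xi_J=\xi_{j_1}\cdots\xi_{j_m}$.

We identify a symmetric $m$-tensor field $f=(f_J)$ with the homogeneous polynomial $f(x,\xi)=\sum_Jf_J(x)\xi_J$. Its Fourier transform in $x$ is $\hat f(\zeta,\xi)$. The symmetrized derivative and the Saint-Venant operator are
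$$
(dv)(x,\xi)=\xi\cdot\nabla_xv(x,\xi),\qquad
(Rf)_{i_1j_1\dots i_mj_m}=\alpha(i_1j_1)\cdots\alpha(i_mj_m)\,\partial_{j_1}\cdots\partial_{j_m}f_{i_1\dots i_m},
$$
where $\alpha(ij)$ takes the skew part in the indices $i,j$.

For an even polynomial $p(\xi)$ put $k_p(x)=2|x|^{1-n}p(x/|x|)$. The normal operator of the ray transform is
$$
(N_mf)_I=\sum_J k_{\xi_I\xi_J}*f_J .
$$
In particular $N_0g=k_1*g$. A distribution is *flat* at $x_0$ if it is smooth near $x_0$ and vanishes to infinite order at $x_0$.

**Theorem 1** ([AKS, Theorem 2.1], with its support assertion). *Let $U\subset\mathbb R^n$ be open, $x_0\in U$, and $f\in\mathcal E'(\mathbb R^n;S^m)$. If $Rf=0$ in $U$ and $N_mf$ is flat at $x_0$, then $f=dv$ for some $v\in\mathcal E'(\mathbb R^n;S^{m-1})$ supported in the convex hull of $\operatorname{supp}f$.*

Fields of order $-1$ are zero, so for $m=0$ the conclusion is $f=0$.

### Previous work

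The cases $m=0,1$ are due to Ilmavirta and Mönkkönen [IM1, IM2], as is the strategy of reducing to the scalar case. The proof for general $m$ in [AKS] quotes the following two results.

**Lemma A** ([IM1]). *If $g\in\mathcal E'(\mathbb R^n)$ vanishes near $x_0$ and $N_0g$ is flat at $x_0$, then $g=0$.*

**Lemma B** (a Fourier form of [Sh, Theorem 2.5.1]). *Let $f\in\mathcal E'(\mathbb R^n;S^m)$ satisfy $\hat f(\zeta,\xi)=0$ for all $\xi\in S$ and $\zeta\in\xi^\perp$. Then $f=dv$ with $v$ supported in the convex hull of $\operatorname{supp}f$.*

The main work in [AKS] is a formula recovering $N_0Rf$ from $N_mf$ and its iterated traces. It requires an identity for iterated John operators, an $m$-fold integration by parts on the sphere proved by a long combinatorial induction, and a density argument.

I know of two later developments. Ilmavirta, Kow and Sahoo [IKS] study unique continuation for momentum transforms through the fractional Laplacian. Jathar, Kar, Krishnan and Sharafutdinov [JKKS] derive explicit reconstruction formulas from the normal operators. This account is from memory, as I could not search the literature.

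### What is new

The contribution is the proof. Every proof of Theorem 1 that I know first reconstructs a gauge-invariant part of $f$ from $N_mf$. We show that this step can be omitted.

We apply only the scalar operator $\Delta^m$ to the data. An average over skew matrices shows that the result is $N_0$ applied to derivatives of $Rf$, and positivity finishes the argument. No John operators, trace operators, solenoidal decomposition or induction on $m$ are needed, and distributions are handled directly.

Section 2 replaces the whole argument of [AKS] for Theorem 1. Section 3 also proves Lemmas A and B, so no result from integral geometry or unique continuation is assumed. Section 4, which is not needed for Theorem 1, deduces the momentum theorems of [AKS].

Beyond basic distribution theory and Gaussian integrals, the proof of Theorem 1 uses two textbook facts:

- Polynomials are dense in $C^\infty(\mathbb R^n)$.
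- A homogeneous space of a compact group has exactly one invariant probability measure.

## 2. Proof of Theorem 1

For $\zeta\ne0$, let $M_\zeta(p)$ be the mean of $p$ over the equator $S\cap\zeta^\perp$. When $n=2$, the equator consists of two points and carries counting measure. We compute this mean in two ways.

### Step 1. The mean as a Fourier transform

This computation is classical [Sh]. For a Schwartz function $\varphi$ and $\xi\in S$, one-dimensional Fourier inversion gives
$$
\int_{\mathbb R}\hat\varphi(t\xi)\,dt=2\pi\int_{\xi^\perp}\varphi. \tag{1}
$$
Using polar coordinates first in $\mathbb R^n$ and then in $\xi^\perp$, we get, for even $p$,
$$
\langle k_p,\hat\varphi\rangle
=\int_Sp(\xi)\int_{\mathbb R}\hat\varphi(t\xi)\,dt\,d\xi
=2\pi\int_0^\infty r^{n-2}\int_S\int_{S\cap\xi^\perp}p(\xi)\varphi(r\omega)\,d\omega\,d\xi\,dr .
$$
We may integrate instead first over $\xi\in S\cap\omega^\perp$ and then over $\omega\in S$. Indeed, both orders define $O(n)$-invariant measures of the same mass on the space of orthonormal pairs. Putting $\zeta=r\omega$, we obtain
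$$
\hat k_p(\zeta)=b\,|\zeta|^{-1}M_\zeta(p),\qquad b=2\pi|S^{n-2}|, \tag{2}
$$
as tempered distributions on all of $\mathbb R^n$. The right side is locally integrable because $n\ge2$.

### Step 2. The mean as an average over skew matrices

Let $A$ be a real skew $n\times n$ matrix whose entries above the diagonal are independent standard Gaussians, and let $\mathbb E$ denote expectation. The vector $A\zeta$ is a centered Gaussian, and for $\eta\in\mathbb R^n$,
$$
\mathbb E(\eta\cdot A\zeta)^2=\sum_{i<j}(\eta_i\zeta_j-\eta_j\zeta_i)^2=|\eta|^2|\zeta|^2-(\eta\cdot\zeta)^2 .
$$
Thus $A\zeta/|\zeta|$ is a standard Gaussian vector in $\zeta^\perp$. For $I,J$ of length $m$, polar coordinates in $\zeta^\perp$ give
$$
P_{IJ}(\zeta):=\mathbb E\big[(A\zeta)_I(A\zeta)_J\big]=c\,|\zeta|^{2m}M_\zeta(\xi_I\xi_J), \tag{3}
$$
where $c>0$ depends only on $n$ and $m$. By its definition, $P_{IJ}$ is a polynomial in $\zeta$.

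### Step 3. The key identity

Define the differential operator $L$ by $(Lf)_I=\sum_JP_{IJ}(D)f_J$. By (2) and (3),
$$
c(-\Delta)^mk_{\xi_I\xi_J}=P_{IJ}(D)k_1,
$$
since both sides have Fourier transform $b|\zeta|^{-1}P_{IJ}(\zeta)$. Convolving with $f_J\in\mathcal E'$ and summing over $J$ gives, componentwise,
$$
\boxed{\,c\,(-\Delta)^mN_mf=N_0(Lf).\,} \tag{4}
$$

Next we relate $L$ to $R$. Contraction with a skew matrix is unaffected by taking the skew part, so
$$
R_Af:=\sum_J(AD)_Jf_J=(-i)^m\sum A_{i_1j_1}\cdots A_{i_mj_m}(Rf)_{i_1j_1\dots i_mj_m}.
$$
By the definition of $P_{IJ}$,
$$
(Lf)_I=\mathbb E\big[(AD)_I\,R_Af\big], \tag{5}
$$
that is, $L=\mathbb E[R_A^*R_A]$. Only a polynomial in the entries of $A$ is being averaged. Hence each $(Lf)_I$ is a finite linear combination of derivatives of components of $Rf$.

### Step 4. Conclusion

Let $f$ satisfy the hypotheses of Theorem 1. Each $(Lf)_I$ has compact support and vanishes in $U$ by (5). By (4), $N_0(Lf)_I$ is flat at $x_0$. Lemma A therefore gives $Lf=0$ on $\mathbb R^n$.

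By (3), for every $\zeta\ne0$,
$$
0=\sum_{I,J}P_{IJ}(\zeta)\hat f_J(\zeta)\overline{\hat f_I(\zeta)}
=c\,|\zeta|^{2m}M_\zeta\big(|\hat f(\zeta,\cdot)|^2\big).
$$
Thus $\hat f(\zeta,\xi)=0$ whenever $\xi\in S$ and $\zeta\in\xi^\perp\setminus\{0\}$, and also at $\zeta=0$ by continuity. Lemma B completes the proof. ∎

## 3. Proofs of the two lemmas

### Proof of Lemma A

The idea of combining inversion in a sphere with polynomial approximation is from [IM1] and goes back to Riesz [Ri].

Translate so that $x_0=0$, and put $\Omega=\mathbb R^n\setminus\{0\}$. Then $g\in\mathcal E'(\Omega)$. Let $V\subset C^\infty(\Omega)$ be the span of $|y|^{1-n}$ and all its derivatives. For $x$ near $0$ we have $N_0g(x)=2\langle g,|x-\cdot|^{1-n}\rangle$, so flatness says that $g$ annihilates $V$.

For a multi-index $\beta$ and an integer $k\ge0$, put $u_{\beta,k}=y^\beta|y|^{1-n-2k}$. On $\Omega$,
$$
\Delta u_{0,k}=(n-1+2k)(2k+1)\,u_{0,k+1},
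$$
$$
(n-1+2k)\,u_{\beta+e_j,k+1}=\beta_j\,u_{\beta-e_j,k}-\partial_ju_{\beta,k},
$$
where the term containing $\beta_j$ is absent if $\beta_j=0$. The first formula shows that $u_{0,k}\in V$ for all $k$. The second shows, by induction on $|\beta|$, that $u_{\beta,k}\in V$ whenever $k\ge|\beta|$. Taking $k=|\beta|$, we obtain
$$
\big\langle g,\ |y|^{1-n}\psi(y/|y|^2)\big\rangle=0
$$
for every polynomial $\psi$. By density, this holds for every $\psi\in C^\infty(\mathbb R^n)$.

The map $y\mapsto y/|y|^2$ is a diffeomorphism of $\Omega$. So every test function on $\Omega$ has the form $|y|^{1-n}\psi(y/|y|^2)$ with $\psi\in C_c^\infty(\Omega)$. Hence $g=0$. ∎

### Proof of Lemma B

For $m=0$ the hypothesis says that $\hat f=0$. Let $m\ge1$, and let $C$ be the convex hull of $\operatorname{supp}f$. We solve the usual transport equation in each direction and then interpolate.

Fix $\xi\in S$ and put $h=f(\cdot,\xi)$. Let $\lambda^\pm$ be arc length measure on the half-line $\pm[0,\infty)\xi$. By (1), the Fourier transform of $\lambda^++\lambda^-$ is a measure carried by $\xi^\perp$, where $\hat h$ vanishes. Therefore
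$$
w_\xi:=h*\lambda^+=-h*\lambda^- .
$$
These two expressions and the convexity of $C$ give
$$
\operatorname{supp}w_\xi\subset\big(C+[0,\infty)\xi\big)\cap\big(C-[0,\infty)\xi\big)=C .
$$
Also $\xi\cdot\nabla w_\xi=h$, because $\xi\cdot\nabla\lambda^+=\delta_0$.

Let $H$ be the space of homogeneous polynomials of degree $m-1$. For $\zeta\ne0$ the polynomial $\hat f(\zeta,\cdot)$ vanishes on the hyperplane $\zeta^\perp$, so
$$
\hat f(\zeta,\xi)=i(\zeta\cdot\xi)\,q_\zeta(\xi)\qquad\text{for some }q_\zeta\in H.
$$
Consequently $\hat w_\xi(\zeta)=q_\zeta(\xi)$ whenever $\zeta\cdot\xi\ne0$.

Evaluations at points of $S$ span the dual of $H$. Choose $\xi^1,\dots,\xi^r\in S$ whose evaluations form a basis, and let $\ell_1,\dots,\ell_r\in H$ be the dual basis. Then
$$
v(x,\xi)=\sum_{a=1}^r w_{\xi^a}(x)\,\ell_a(\xi)
$$
is a symmetric $(m-1)$-tensor distribution supported in $C$. For $\zeta$ outside the finitely many hyperplanes $(\xi^a)^\perp$,
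$$
\hat v(\zeta,\cdot)=\sum_aq_\zeta(\xi^a)\ell_a=q_\zeta .
$$
The continuous functions $\widehat{dv}$ and $\hat f$ thus agree on a dense set, and $dv=f$. ∎

The proof of Theorem 1 is now complete.

## 4. Consequences

**Remark 1 (smoothness is automatic).** If $Rf=0$ in $U$, then $Lf=0$ in $U$, so $N_0Lf$ is smooth there. By (4) and elliptic regularity for $\Delta^m$, so is $N_mf$. This recovers [AKS, Lemma 3.1].

**Remark 2 (a weaker hypothesis).** In Theorem 1, the condition $Rf|_U=0$ can be replaced by $Q(D)Lf|_U=0$ for some nonzero polynomial $Q$. Indeed, (4) and Lemma A then give $Q(D)Lf=0$ everywhere. Since $\widehat{Lf}$ is continuous and $Q\neq0$ on a dense set, $Lf=0$. The rest of Step 4 is unchanged. Hypotheses of this type were used for $m\le1$ in [IM3].

We now turn to the momentum transforms. Put
$$
X^pf(x,\xi)=\int_{\mathbb R}t^pf(x+t\xi,\xi)\,dt,\qquad (x,\xi)\in\mathbb R^n\times S.
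$$
Let $\mathcal I^p_mf$ be its restriction to $x\perp\xi$, and let $N^p_m=(\mathcal I_m^p)^*\mathcal I_m^p$, so that $N_m^0=N_m$. These operators extend to $\mathcal E'$ by duality. As in [AKS], $R^kf$ is the collection of all $R(f^{i_1\dots i_k})$, where $f^{i_1\dots i_k}$ is the $(m-k)$-tensor field obtained by fixing $k$ indices of $f$.

**Theorem 2.** *Let $f\in\mathcal E'(\mathbb R^n;S^m)$ and $0\le k\le m$. Suppose that $R^kf=0$ in an open set $U$ and that $N_m^0f,\dots,N_m^kf$ are flat at $x_0\in U$. Then $f=d^{k+1}v$ with $v$ supported in the convex hull $C$ of $\operatorname{supp}f$.*

*Proof.* Suppose that $f=d^pv$ with $0\le p\le k$ and $\operatorname{supp}v\subset C$. This holds trivially for $p=0$. By induction, it suffices to show that $v=dw$ with $\operatorname{supp}w\subset C$.

Integration by parts in $t$ gives $\mathcal I^p_md^p=(-1)^pp!\,\mathcal I^0_{m-p}$. Composing each side with its adjoint and using $d^*=-\operatorname{div}$, we get
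$$
(-\operatorname{div})^pN^p_md^p=(p!)^2N_{m-p}.
$$
This holds on test fields, and on $\mathcal E'$ by duality. Hence $N_{m-p}v$ is flat at $x_0$.

Let $h=f^{1\dots1}=\frac{(m-p)!}{m!}\partial_{\xi_1}^pf$, with $p$ fixed indices. Summing over index strings $K$ of length $k-p$, we have
$$
R_Ah=\sum_K(AD)_K\,R_A(f^{1\dots1K})=0\quad\text{in }U.
$$
Now differentiate $\hat f(\zeta,\xi)=(i\zeta\cdot\xi)^p\hat v(\zeta,\xi)$ exactly $p$ times in $\xi_1$ and set $\xi=A\zeta$. Every term that retains a factor $\zeta\cdot\xi$ vanishes. Since $\widehat{R_Au}(\zeta)=\hat u(\zeta,A\zeta)$ for a field $u$ of any order, we obtain
$$
\partial_1^pR_Av=\binom mpR_Ah .
$$
By (5) for order $m-p$, it follows that $\partial_1^pLv=0$ in $U$. Remark 2 gives $v=dw$ with $\operatorname{supp}w\subset C$. ∎

Theorem 2 contains Theorems 2.2 and 2.4 of [AKS], which assume that the normal operators vanish throughout $U$.

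It also gives their Corollary 2.3 and Theorem 2.5, which assume instead that $X^kf=0$ on $U\times S$. In that case the identity $\xi\cdot\nabla_xX^pf=-pX^{p-1}f$ shows that $X^pf=0$ on $U\times S$ for all $p\le k$. Therefore, in $U$,
$$
(N^p_mf)_I=\sum_{l=0}^p\binom pl\int_S(x\cdot\xi)^{2p-l}\,\xi_I\,X^lf(x,\xi)\,d\xi=0 .
$$

The transverse ray transform result of [AKS] is independent of their main theorem and is not treated here.
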